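\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Valuations of the Mandelbrot coefficients]{Valuations of the Laurent coefficients of the Mandelbrot uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(z)=z+\sum b_mz^{-m}$ map the exterior of the unit disk conformally onto the exterior of the Mandelbrot set. Zagier observed patterns in the $2$-adic valuations of the $b_m$, and formulas for them have been proved when $4\nmid m$. We determine $v_2(b_m)$ for every $m$, as the case $p=2$ of a result for $z^p+c$. For each $n=v_2(m)\geq2$, the answer involves $2^n-2$ computable $2$-adic constants. It follows that Zagier's conjectural list of vanishing coefficients misses at most $2^n-2$ indices for each such $n$, and that the number of $m\leq Y$ with $b_m=0$ has order $\sqrt{Y}$.
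\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $p$ be a prime, let $\phi_c(z)$ be the B\"ottcher coordinate of $z^p+c$ at infinity, and define polynomials in $c$ by $P_0=c$ and $P_i=P_{i-1}^p+c$. By the argument of Douady and Hubbard \cite{DH82},
\[
\Phi(c)=\phi_c(c)=\lim_{i\to\infty}P_i(c)^{1/p^i}
\]
maps the exterior of the \textbf{Multibrot set} of degree $p$ conformally onto the exterior of the unit disk. For $p=2$ this set is the Mandelbrot set. The inverse map has an expansion
\[
\Psi(z)=z+\sum_{m=0}^{\infty}b_mz^{-m},\qquad b_m\in\Z[1/p].
\]
For $m\geq1$ we always write $m=p^nm_0$ with $p\nmid m_0$.

For $p=2$, these coefficients were first computed by Jungreis \cite{Jun85}, and Ewing and Schober \cite{ES92} used them to estimate the area of the Mandelbrot set. Bielefeld, Fisher and von Haeseler \cite[pp.~32--33]{BFH93} published several empirical observations of Zagier. One of them is that
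\begin{equation}\label{eq:zagier}
b_m=0\iff m_0\leq2^{n+1}-5,
\end{equation}
and the others describe $v_2(b_m)$, the pattern depending on $n$. The implication from right to left in \eqref{eq:zagier} is a theorem; see \cite{BFH93} and the account of Levin's earlier work in \cite{Lev14}. The bound $-v_2(b_m)\leq v_2((2m+2)!)$, with equality when $n=0$, is due to Levin and Yamashita, and it was extended to other degrees by Yamashita and Shimauchi; see \cite{Lev14,Shi15}. Bray and Nguyen \cite{BN17} proved Zagier's formula for $n=1$. For $n\geq2$ we know only of numerical observations, such as those in \cite{BFH93,BDFMMS22}. Thus the following problem has remained open.

\begin{problem}\label{prob}
For the Mandelbrot set, determine $v_2(b_m)$ for all $n$ and $m_0$.
\end{problem}

We solve this problem together with its analogue for odd $p$. The statement needs some notation. It is known that $b_m=0$ unless $p-1$ divides $m+1$ (see Lemma \ref{lem:ES}), so we consider only such $m$. Put $D_i=(p^i-1)/(p-1)$ and $D=D_{n+1}$, and define integers $K$, $r$, $j$ by
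\[
\frac{m+1}{p-1}=DK+r,\qquad0\leq r<D,\qquad j=pK-m_0.
\]
We call $(n,r,j)$ the \textbf{type} of $m$. Then $p\nmid j$ and
\begin{equation}\label{eq:type}
K=p^nj+(p-1)r-1,\qquad m_0=(p^{n+1}-1)j+p(p-1)r-p.
\end{equation}
If $n\geq1$, every triple with $0\leq r<D$, $j>0$ and $p\nmid j$ occurs. If $j<0$, then $b_m=0$, as we will see in passing; for $p=2$, the condition $j<0$ is exactly $m_0\leq2^{n+1}-5$. If $j>0$, we define the \textbf{defect} $\delta(m)\in\Z\cup\{\infty\}$ by
\begin{equation}\label{eq:defect}
-v_p(b_m)=v_p\big((p^{n+1}j)!\big)+pr-1-\delta(m).
\end{equation}

Our approach comes from the work of Fu and Nie \cite{FN23} on $p$-adic B\"ottcher coordinates with fixed $c$ (see also \cite{Ren26}). They write the coefficients of a model series as sums over partitions, show that one canonical partition dominates, and then prove that the series of interest is a small \textbf{perturbation} of the model. We apply this idea to $\Phi^m=\phi_c(P_n)^{m_0}$, whose coefficient of $c^{-1}$ is $-mb_m$. The model is $(P_n^p+c)^{m_0/p}$, and its canonical term is
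\[
\binom{m_0/p}{K}c^KP_n^{-j}.
\]

Two further ingredients are needed in the parameter plane. First, the residue of the canonical term is itself a sum with many summands of equal valuation, so that comparing individual summands, as in \cite{Shi15,BN17}, is not enough. We evaluate the normalized sum modulo $p$ by an Artin--Schreier substitution. Second, this sum may vanish modulo $p$, and then the canonical term need not dominate. We let $j$ vary $p$-adically and show that, outside one boundary case, its \emph{difference quotients} still dominate.

\begin{thm}\label{thmA}
Let $m$ have type $(n,r,j)$ with $j>0$. If $r<p^n$, then $\delta(m)=0$.
\end{thm}

\begin{thm}\label{thmB}
Let $p^n\leq r<D$, and let $m$ range over the integers of type $(n,r,j)$ with $j>0$.
\begin{enumerate}
\item If $p$ is odd or $r>p^n$, then there is $\xi_{n,r}\in1+p\Z_p$, independent of $j$, such that
\[
\delta(m)=v_p(j-\xi_{n,r}).
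\]
\item If $p=2$ and $r=2^n$, then $\delta(m)=1$ for $j\equiv1\pmod4$ and $\delta(m)=2$ for $j\equiv3\pmod4$.
\end{enumerate}
\end{thm}

The number $\xi_{n,r}$ is the fixed point of an explicit contraction, so it can be computed to any precision. Valuations governed by a $p$-adic zero in this way are familiar from Skolem's method and from Clarke's work on Stirling numbers \cite{Cla95}.

For $p=2$, Theorems \ref{thmA} and \ref{thmB} answer Problem \ref{prob}. Case (1) of Theorem \ref{thmB} does not occur for $n\leq1$, where we recover the formulas of Levin and of Bray and Nguyen. From $n=2$ on, the defect is only partly periodic.

\begin{cor}\label{corP}
Let $p=2$, $n\geq1$ and $m_0\geq2^{n+1}-3$.
\begin{enumerate}
\item As a function of $m_0$, the defect is unbounded on exactly $2^n-2$ odd residue classes modulo $4(2^{n+1}-1)$, and it is constant on each of the others.
\item For $n=2$, there are $\eta,\eta'\in\Z_2$ such that $-v_2(b_m)=v_2(\lfloor(2m-25)/7\rfloor!)+\epsilon$, where
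\[
\epsilon=\begin{cases}
4, & m_0\equiv27\pmod{28},\\
5, & m_0\equiv1,5,7,11,13,19,21,25\pmod{28},\\
6, & m_0\equiv3,9,23\pmod{28},\\
6-v_2(m_0-\eta), & m_0\equiv15\pmod{28},\\
7-v_2(m_0-\eta'), & m_0\equiv17\pmod{28}.
\end{cases}
\]
In the last two cases $\epsilon$ is unbounded.
\end{enumerate}
\end{cor}

The earlier formulas show that $b_m\neq0$ on a set of density $3/4$. We obtain density one, with an exceptional set of the size predicted by \eqref{eq:zagier}.

\begin{cor}\label{corZ}
Let $p=2$.
\begin{enumerate}
\item The equivalence \eqref{eq:zagier} holds whenever $r\leq2^n$.
\item For each $n\geq1$, it fails for at most $2^n-2$ values of $m_0$.
\item We have $\#\{m\leq Y:b_m=0\}\asymp\sqrt{Y}$ as $Y\to\infty$.
\end{enumerate}
\end{cor}

\begin{rem}
We do not prove \eqref{eq:zagier} in full. By Theorems \ref{thmA} and \ref{thmB}, it is equivalent to the assertion that, for $p=2$, no $\xi_{n,r}$ is a positive integer.
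\end{rem}

Section \ref{sec2} collects four lemmas. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec3} and \ref{sec4}, and the corollaries in Section \ref{sec5}.

\section{Preliminary lemmas}\label{sec2}

From now on $p$ and $n$ are fixed, and congruences without a modulus are taken modulo $p\Z_p$. We write $[t^\rho]F$ for the coefficient of $t^\rho$ in $F$, and $(x)_a=x(x+1)\cdots(x+a-1)$.

\begin{lem}[Ewing and Schober]\label{lem:ES}
For $m\geq1$,
\[
-mb_m=\sum\prod_{i\geq1}\binom{-s_i}{k_i},\qquad s_i=-\frac{m}{p^i}+\sum_{h>i}p^{h-i}k_h,
\]
where the sum runs over the sequences $(k_i)_{i\geq1}$ of non-negative integers with $\sum(p^i-1)k_i=m+1$.
\end{lem}

This is proved in \cite{ES92} for $p=2$; see \cite[Section 3]{Shi15} for arbitrary degree. It comes from the identity $-mb_m=[c^{-1}]P_i^{m/p^i}$ for large $i$, by repeated use of $P_i^{-s}=\sum_k\binom{-s}{k}c^kP_{i-1}^{-p(s+k)}$.

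\begin{lem}\label{lem:G}
For each $a\geq0$ there is a polynomial $G_a\in1+p\Z_p[x]$ such that
\[
(px)_{pa}=p!^a\,(x)_a\,G_a(x).
\]
\end{lem}

\begin{proof}
We have $(px)_p=p!\,x\,\gamma(x)$ with $\gamma(x)=\prod_{i=1}^{p-1}(1+px/i)$. Take $G_a(x)=\prod_{h=0}^{a-1}\gamma(x+h)$.
\end{proof}

For $\rho\geq0$ and $x\in\Z_p$, put
\begin{gather*}
X=\sum_{i=1}^nt^{D_i},\qquad N_\rho(x)=-p^nx-(p-1)\rho,\\
U_\rho(x)=[t^\rho](1+X)^{N_\rho(x)},\qquad
\theta_\rho(x)=(-1)^{\lfloor\rho/p^n\rfloor}\binom{x-1}{\lfloor\rho/p^n\rfloor}.
\end{gather*}

\begin{lem}\label{lem:AS}
For $x\in\Z_p$,
\[
U_\rho(x)\equiv\begin{cases}
\theta_\rho(x), & 0\leq\rho<D,\\
\theta_\rho(x)-N_\rho(x)\theta_{\rho-D}(x), & D\leq\rho<2D.
\end{cases}
\]
\end{lem}

\begin{proof}
By continuity we may assume that $x\in\Z$. Let $N=N_\rho(x)$ and
\[
L(z)=z+z^p+\dots+z^{p^n}=z\big(1+X(z^{p-1})\big).
\]
Then $U_\rho(x)$ is the residue of $z^{p^nx-1}L(z)^N\,dz$ at $z=0$. We compute it over $\mathbb{F}_p$, where it is independent of the choice of uniformizer. If $z=y-y^p$, then $dz=dy$ and $L(z)=y-y^{p^{n+1}}$. Writing $t=y^{p-1}$, we obtain
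\[
U_\rho(x)\equiv[t^\rho](1-t)^{p^nx-1}(1-t^D)^N.
\]
It remains to note that, for every $h\geq0$,
\[
[t^h](1-t)^{p^nx-1}\equiv[t^h]\frac{(1-t^{p^n})^x}{1-t}=\sum_{0\leq i\leq h/p^n}(-1)^i\binom{x}{i}=\theta_h(x).\qedhere
\]
\end{proof}

For a function $F$ on $\Z_p^\times$ and $x\neq y$, let $\Delta F(x,y)=(F(x)-F(y))/(x-y)$. Then
\begin{equation}\label{eq:leibniz}
\Delta(F_1F_2)(x,y)=\Delta F_1(x,y)\,F_2(x)+F_1(y)\,\Delta F_2(x,y).
\end{equation}
Let $\cL$ be the set of functions $F$ on $\Z_p^\times$ such that both $F$ and $\Delta F$ take values in $\Z_p$. It is a ring containing $\Z_p[x]$, and it is stable under uniform limits and under translation of the variable by multiples of $p$. An element of $\cL$ with values in $\Z_p^\times$ is invertible in $\cL$.

\begin{lem}\label{lem:V}
For $y,h\in\Z_p$ and $A\geq0$,
\[
\binom{y+h}{A}-\binom{y}{A}=\sum_{i=1}^A\frac{h}{i}\binom{h-1}{i-1}\binom{y}{A-i}.
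\]
In particular, $p^\ell\binom{x-1}{A}\in\cL$ if $\ell\geq0$ and $A<p^{\ell+1}$.
\end{lem}

\begin{proof}
This is Vandermonde's identity combined with $\binom{h}{i}=\frac{h}{i}\binom{h-1}{i-1}$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec3}

We split each product in Lemma \ref{lem:ES} into the factors with $i\leq n$ and those with $i>n$, and we treat the former first. For non-negative integers $k_1,\dots,k_n$, put
\[
A=\sum_{i=1}^nk_i,\qquad\tau_i=\sum_{h=i}^np^{h-i}k_h,\qquad\tau_{n+1}=0.
\]
Summing over the tuples with $\sum_{i=1}^nD_ik_i=\rho$, define
\begin{align}
R_\rho(x)&=\sum\prod_{i=1}^n\binom{-p^{n-i}x-p\tau_{i+1}}{k_i},\label{eq:R}\\
T_\rho(x)&=\sum\binom{N_\rho(x)}{A}\binom{A}{k_1,\dots,k_n}\prod_{i=1}^nG_{\tau_i}(p^{n-i}x)^{-1}.\label{eq:T}
\end{align}
If the last product in \eqref{eq:T} is omitted, the sum becomes $U_\rho(x)$.

\begin{prop}\label{prop:R}
Let $\rho\geq0$ and $x\in\Z_p$.
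\begin{enumerate}
\item We have $R_\rho(x)=p!^{-\rho}\,(p^nx)_{(p-1)\rho}\,T_\rho(x)$.
\item We have $T_\rho(x)\in\Z_p$ and $T_\rho(x)\equiv U_\rho(x)$.
\item If $x$ is a negative integer and $\rho>-D_nx$, then $R_\rho(x)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a tuple and let $y_i=p^{n-i}x$. We have
\[
\tau_i=k_i+p\tau_{i+1},\qquad\sum_{i=1}^n\tau_i=\rho,\qquad p\tau_1=(p-1)\rho+A.
\]
As a rational function of $x$, the corresponding summand of \eqref{eq:R} is $(-1)^A/\prod k_i!$ times
\[
\prod_{i=1}^n\frac{(y_i)_{\tau_i}}{(y_i)_{p\tau_{i+1}}}
=(y_0)_{p\tau_1}\prod_{i=1}^n\frac{(y_i)_{\tau_i}}{(py_i)_{p\tau_i}}
=\frac{(p^nx)_{(p-1)\rho+A}}{p!^\rho\prod_{i=1}^nG_{\tau_i}(y_i)},
\]
by Lemma \ref{lem:G}. Since $(-1)^A(p^nx)_{(p-1)\rho+A}=(p^nx)_{(p-1)\rho}\,A!\binom{N_\rho(x)}{A}$, part (1) follows. Part (2) holds because $G_a\in1+p\Z_p[x]$.

For part (3), suppose that some summand is nonzero, and put $s_i=y_i+p\tau_{i+1}$. These integers satisfy $s_n=x$ and $s_{i-1}=p(s_i+k_i)$. If $s_i\leq0$, then $\binom{-s_i}{k_i}\neq0$ forces $s_{i-1}\leq0$. Hence $s_0=p^nx+(p-1)\rho+A\leq0$. As $\rho\leq D_nA$, we get
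\[
p^n\rho=(p-1)D_n\rho+\rho\leq D_n\big((p-1)\rho+A\big)\leq-p^nD_nx,
\]
contrary to the hypothesis.
\end{proof}

We turn to the factors with $i>n$. Fix $r$ with $0\leq r<D$. A \textbf{pattern} is a sequence $\sigma=(u;\kappa_2,\kappa_3,\dots)$ of non-negative integers such that
\[
e=\sum_{a\geq2}D_{a-1}\kappa_a\leq r+Du.
\]
This notion does not involve $j$, and there are finitely many patterns for each $u$. The canonical pattern is $\sigma_0=(0;0,0,\dots)$. To a pattern we attach the integers
\[
\rho=r+Du-e,\quad B=\sum_{a\geq2}\kappa_a,\quad l=\sum_{a\geq2}p^{a-1}\kappa_a=(p-1)e+B,\quad\lambda=\sum_{a\geq2}(D_a-a)\kappa_a
\]
and the polynomials
\begin{gather*}
H(x)=p^n(x-pu)+(p-1)\rho-1,\qquad E_u(x)=(x-1)(x-2)\cdots(x-pu),\\
W_\sigma(x)=p^\lambda\,\frac{H(x)(H(x)-1)\cdots(H(x)-B+1)}{\prod_{a\geq2}\kappa_a!}.
\end{gather*}
With $M(x)=(p^{n+1}-1)x+p(p-1)r-p$, we also put
\begin{align*}
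\pi_\sigma(x)&=\frac{\prod_{a\geq2}\prod_{h=0}^{\kappa_a-1}\big(M(x)-\sum_{i>a}p^i\kappa_i-p^ah\big)}{\prod_{h=0}^{l-1}(M(x)-ph)\prod_{h=1}^u(ph-x)},\\
\varepsilon_\sigma(x)&=(p-1)!^{e-u}\,\pi_\sigma(x)\prod_{i=0}^{n-1}G_{p^{i+1}u}\big(p^i(x-pu)\big).
\end{align*}
Every linear factor in $\pi_\sigma$ is congruent to $-x$. Hence $\varepsilon_\sigma$ is a unit of $\cL$. For $x\in\Z_p^\times$, define
\begin{equation}\label{eq:S}
S_\sigma(x)=\varepsilon_\sigma(x)\,W_\sigma(x)\,E_u(x)\,T_\rho(x-pu),\qquad S(x)=\sum_\sigma S_\sigma(x).
\end{equation}

The values of $W_\sigma$ are divisible by $p^\lambda$, and those of $E_u$ by $(pu)!$. Moreover, $\lambda-e=\sum_{a\geq2}(p^{a-1}-a)\kappa_a\geq0$. Therefore
\begin{equation}\label{eq:size}
v_p(S_\sigma(x))\geq e+u.
\end{equation}
In particular, the series converges uniformly. Since $S_{\sigma_0}=T_r$, we also get
\begin{equation}\label{eq:Smodp}
S(x)\equiv T_r(x)\equiv\theta_r(x)
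\end{equation}
from Proposition \ref{prop:R} and Lemma \ref{lem:AS}. The next proposition says that $S$ interpolates the normalized coefficients.

\begin{prop}\label{prop:S}
Let $m$ have type $(n,r,j)$. If $j<0$, then $b_m=0$. If $j>0$, then
\[
-mb_m=C\,S(j),\qquad\text{where }C=\frac{\prod_{h=0}^{K-1}(m_0-ph)}{p^K\,(p^nj-1)!\,p!^r},
\]
and $\delta(m)=v_p(S(j))$.
\end{prop}

\begin{proof}
Given a sequence $(k_i)$ as in Lemma \ref{lem:ES}, put $\kappa_a=k_{n+a}$ for $a\geq1$ and $u=K-\sum_{a\geq1}p^{a-1}\kappa_a$. Since $D_{n+a}=p^{a-1}D+D_{a-1}$, the condition $\sum D_ik_i=DK+r$ reads
\[
\sum_{i=1}^nD_ik_i=r+Du-e.
\]
As $r<D$, this forces $u\geq0$, so $\sigma=(u;\kappa_2,\kappa_3,\dots)$ is a pattern. By \eqref{eq:type},
\[
\kappa_1=K-u-l=H(j)-B,\qquad s_n=j-pu.
\]
For $i\leq n$ we have $s_i=p^{n-i}s_n+p\tau_{i+1}$. Summing over $k_1,\dots,k_n$ first, we obtain
\begin{equation}\label{eq:alpha}
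-mb_m=\sum_{\sigma:\,H(j)\geq B}\alpha(\sigma),\qquad\alpha(\sigma)=R_\rho(j-pu)\prod_{a\geq1}\binom{-s_{n+a}}{\kappa_a}.
\end{equation}

Consider a pattern in this sum and let $J=j-pu$, which is nonzero. If $J<0$, then $H(j)\geq0$ gives $(p-1)\rho>-p^nJ>-(p-1)D_nJ$, so $\alpha(\sigma)=0$ by Proposition \ref{prop:R}(3). This proves the assertion for $j<0$.

Suppose that $J>0$. By Proposition \ref{prop:R}(1) and $n$ applications of Lemma \ref{lem:G},
\begin{gather*}
R_\rho(J)=\frac{H(j)!}{(p^nJ-1)!\,p!^\rho}\,T_\rho(J),\\
\frac{(p^nj-1)!}{(p^nJ-1)!}=(p^nJ)_{p^{n+1}u}=p!^{(D-1)u}E_u(j)\prod_{i=0}^{n-1}G_{p^{i+1}u}(p^iJ).
\end{gather*}
Next,
\[
\binom{-s_{n+a}}{\kappa_a}=\frac{1}{p^{a\kappa_a}\kappa_a!}\prod_{h=0}^{\kappa_a-1}\Big(m_0-\sum_{i>a}p^i\kappa_i-p^ah\Big).
\]
For $a=1$ the last product is $\prod_{h=l}^{K-u-1}(m_0-ph)$. Since $m_0=M(j)$ and $m_0-p(K-h)=ph-j$, it follows that
\[
\prod_{a\geq1}\binom{-s_{n+a}}{\kappa_a}=\frac{\pi_\sigma(j)\prod_{h=0}^{K-1}(m_0-ph)}{\prod_{a\geq1}p^{a\kappa_a}\kappa_a!}.
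\]
We multiply these expressions and use
\[
r-\rho+(D-1)u=e-u,\qquad K-\sum_{a\geq1}a\kappa_a+e-u=\lambda,\qquad\kappa_1=H(j)-B.
\]
The result is $\alpha(\sigma)=C\,S_\sigma(j)$.

For $j>0$, the other patterns contribute nothing to $S(j)$. Indeed, if $J<0$, then $E_u(j)=0$. If $J>0$ and $H(j)<B$, then $W_\sigma(j)=0$, because $H(j)\geq0$. Hence $-mb_m=C\,S(j)$. Finally,
\[
v_p(C)=n-K-r-v_p\big((p^nj)!\big)=n-v_p\big((p^{n+1}j)!\big)-pr+1
\]
by \eqref{eq:type}, and comparison with \eqref{eq:defect} gives $\delta(m)=v_p(S(j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $r<p^n$, then $\theta_r=1$. By \eqref{eq:Smodp}, $S(j)$ is a unit, and Proposition \ref{prop:S} applies.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec4}

Throughout this section $p^n\leq r<D$. Then $n\geq1$ and $r<2p^n$, so
\begin{equation}\label{eq:theta}
S(x)\equiv\theta_r(x)=1-x.
\end{equation}
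Thus the size of the terms no longer determines $v_p(S(x))$ when $x\equiv1$, and we study difference quotients instead.

\begin{prop}\label{prop:DT}
Let $\ell\geq0$ and $q=p^{n+\ell}$.
\begin{enumerate}
\item If $\rho<pq$, then $p^\ell T_\rho\in\cL$.
\item If $q\leq\rho<2q$ and $x\equiv y\pmod{p^\ell}$, then
\[
p^\ell\Delta T_\rho(x,y)\equiv-U_{\rho-q}\big(y+(p-1)p^\ell\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_A(x)=\binom{N_\rho(x)}{A}$ and $h=-p^n(x-y)$. Lemma \ref{lem:V} gives
\begin{equation}\label{eq:DF}
p^\ell\Delta F_A(x,y)=-\sum_{i=1}^A\frac{q}{i}\binom{h-1}{i-1}\binom{N_\rho(y)}{A-i}.
\end{equation}
In \eqref{eq:T} we have $A\leq\rho<pq$, so $q/i\in\Z_p$ and $p^\ell F_A\in\cL$. The last product in \eqref{eq:T} belongs to $1+p\cL$. This proves part (1), and it also shows that $p^\ell(T_\rho-U_\rho)\in p\cL$.

In part (2), only $i=q$ contributes to \eqref{eq:DF} modulo $p$. Since $q\mid h$, we have $\binom{h-1}{q-1}=\prod_{i=1}^{q-1}(h/i-1)\equiv1$. From $U_\rho=\sum_AF_A\,[t^\rho]X^A$ we therefore get
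\[
p^\ell\Delta T_\rho(x,y)\equiv p^\ell\Delta U_\rho(x,y)\equiv-[t^\rho]X^q(1+X)^{N_\rho(y)}.
\]
Now $X^q\equiv\sum_it^{qD_i}$ and $qD_2>\rho$, so $X^q$ may be replaced by $t^q$. We conclude by observing that $N_\rho(y)=N_{\rho-q}(y+(p-1)p^\ell)$.
\end{proof}

Only one term of the perturbation can affect $\Delta S$ modulo $p$. It belongs to the pattern $\sigma_1=(1;0,0,\dots)$, and it equals $\varepsilon_{\sigma_1}F$, where
\[
F(x)=E_1(x)\,T_{r+D}(x-p).
\]

\begin{prop}\label{prop:DS}
We have $S,F\in\cL$, and for distinct $x,y\in\Z_p^\times$,
\[
\Delta S(x,y)\equiv-1+\varepsilon_{\sigma_1}(y)\,\Delta F(x,y).
\]
\end{prop}

\begin{proof}
Let $\sigma$ be a pattern. We claim that
\begin{equation}\label{eq:claim}
E_u(x)\,T_\rho(x-pu)\in p^{\max(u-1,0)}\cL.
\end{equation}
If $u=0$, then $\rho<p^{n+1}$, and this is Proposition \ref{prop:DT}(1). If $u\geq1$, let $\mu=\lfloor\log_pu\rfloor$. Then $pu<p^{\mu+2}$ and $\rho<D(u+1)<p^{n+\mu+2}$. The functions $\binom{x-1}{pu}$ and $T_\rho(x-pu)$ take values in $\Z_p$. By Lemma \ref{lem:V} and Proposition \ref{prop:DT}(1), they lie in $p^{-\mu-1}\cL$, and by \eqref{eq:leibniz} so does their product. As $E_u(x)=(pu)!\binom{x-1}{pu}$ and $v_p((pu)!)=u+v_p(u!)\geq u+\mu$, the claim follows.

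If $B>0$, then $W_\sigma\in p\Z_p[x]$, because $D_a-a\geq1$ for $a\geq2$ and $v_p(\kappa!)<\kappa$ for $\kappa\geq1$. If $B=0$, then $W_\sigma=1$. Together with \eqref{eq:claim}, this shows that $S_\sigma\in\cL$ for all $\sigma$, and that $S_\sigma\in p\cL$ for $\sigma\neq\sigma_0,\sigma_1$. Hence
\[
S-T_r-\varepsilon_{\sigma_1}F\in p\cL.
\]
By Proposition \ref{prop:DT}(2) with $\ell=0$ and Lemma \ref{lem:AS},
\[
\Delta T_r(x,y)\equiv-\theta_{r-p^n}(y+p-1)=-1.
\]
Since $F(x)\equiv0$, the assertion now follows from \eqref{eq:leibniz}.
\end{proof}

\begin{prop}\label{prop:DFF}
Let $x,y\in1+p\Z_p$ be distinct.
\begin{enumerate}
\item If $p$ is odd or $r>p^n$, then $\Delta F(x,y)\equiv0$.
\item If $p=2$ and $r=2^n$, then $\Delta F(x,y)\equiv\binom{x-3}{2}+\binom{y-1}{2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g=\lfloor(r+D)/p^n\rfloor$. Since $\theta_r(x-p)\equiv0$, Proposition \ref{prop:R}(2) and Lemma \ref{lem:AS} give $T_{r+D}(x-p)\equiv\theta_{r+D}(x-p)$. By \eqref{eq:leibniz},
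\begin{equation}\label{eq:two}
\Delta F(x,y)\equiv(-1)^g\binom{x-p-1}{g}\Delta E_1(x,y)+E_1(y)\,\Delta T_{r+D}(x-p,y-p).
\end{equation}

If $p$ is odd, then $2p^n\leq r+D<2D<3p^n\leq p^{n+1}$. Thus $g=2$, and the first term vanishes modulo $p$. So does the second, because $E_1(y)\equiv0$ and $T_{r+D}\in\cL$.

Let $p=2$. Then $\Delta E_1(x,y)=x+y-3$ is odd, $E_1(y)=2\binom{y-1}{2}$, and $r+D=2^{n+1}+r-1$. By Proposition \ref{prop:DT}(2) with $\ell=1$ and Lemma \ref{lem:AS}, the congruence \eqref{eq:two} becomes
\[
\Delta F(x,y)\equiv\binom{x-3}{g}+\binom{y-1}{2}\theta_{r-1}(y).
\]
If $r>2^n$, then $g=3$ and $\theta_{r-1}(y)=1-y$, so both terms are even. If $r=2^n$, then $g=2$ and $\theta_{r-1}(y)=1$.
\end{proof}

The boundary case requires one value of $S$. We take it at $x=-1$, where most terms vanish.

\begin{prop}\label{prop:minus}
If $p=2$ and $r=2^n$, then $v_2(S(-1))=2$.
\end{prop}

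\begin{proof}
For a pattern $\sigma$, let $J=-1-2u$. Then
\[
\rho=-2^nJ-u-e,\qquad H(-1)=-1-u-e.
\]
Since $\rho\leq-2^nJ$, we have $(2^nJ)_\rho\neq0$. If $e\leq u$, then $\rho>-(2^n-1)J$, so $T_\rho(J)=0$ by parts (1) and (3) of Proposition \ref{prop:R}. Thus only patterns with $e>u$ contribute to $S(-1)$.

By \eqref{eq:size}, the only such patterns that matter modulo $8$ have $u=0$ and $e\in\{1,2\}$. For them $\kappa_2=B=\lambda=e$. If $e=2$, then $W_\sigma(-1)=24$. If $e=1$, then $W_\sigma(-1)=-4$, and $T_{2^n-1}(-1)\equiv\theta_{2^n-1}(-1)=1$. Hence $S(-1)\equiv4\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In case (1), Propositions \ref{prop:DS} and \ref{prop:DFF} show that $\Delta S\equiv-1$ on $1+p\Z_p$. By this and \eqref{eq:theta}, the map $x\mapsto x+S(x)$ sends $1+p\Z_p$ to itself and multiplies distances by at most $1/p$. Let $\xi_{n,r}$ be its fixed point, so that $S(\xi_{n,r})=0$. For $j\equiv1$ we get $v_p(S(j))=v_p(j-\xi_{n,r})$, because $\Delta S$ takes unit values. For $j\not\equiv1$, both sides are $0$ by \eqref{eq:theta}.

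In case (2), the same two propositions give
\[
\Delta S(j,-1)\equiv1+\binom{j-3}{2}+\binom{-2}{2}\equiv\binom{j-3}{2}.
\]
Therefore $S(j)-S(-1)=(j+1)\Delta S(j,-1)$ has valuation $1$ if $j\equiv1\pmod4$, and valuation at least $3$ if $j\equiv3\pmod4$. By Proposition \ref{prop:minus}, $v_2(S(j))$ equals $1$ and $2$, respectively.

In both cases the theorem follows from Proposition \ref{prop:S}.
\end{proof}

\section{Proofs of Corollaries \ref{corP} and \ref{corZ}}\label{sec5}

Let $p=2$. Then $D=2^{n+1}-1$ and $m_0=Dj+2r-2$, so $j>0$ if and only if $m_0\geq2^{n+1}-3$.

\begin{proof}[Proof of Corollary \ref{corP}]
The odd classes of $m_0$ modulo $4D$ correspond bijectively to the pairs $(r,j\bmod4)$. If $r\leq2^n$, the defect depends only on this pair. For each of the $2^n-2$ remaining values of $r$, the defect equals $1$ on the class $j\not\equiv\xi_{n,r}\pmod4$. It is unbounded on the other class, since the positive integers are dense in $\Z_2$. This proves part (1).

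Let $n=2$. For $r=0,1,\dots,6$, the integer $\lfloor(2m-25)/7\rfloor-8j$ equals $-6,-4,-2,1,3,5,7$. As $j$ is odd, $v_2(\lfloor(2m-25)/7\rfloor!)-v_2((8j)!)$ equals $-6,-4,-3,0,1,3,4$. By \eqref{eq:defect},
\[
\epsilon+\delta(m)=5,5,6,5,6,6,7\qquad\text{for }r=0,1,\dots,6.
\]
Since $m_0=7j+2r-2$, Theorems \ref{thmA} and \ref{thmB} yield the stated table, with $\eta=7\xi_{2,5}+8$ and $\eta'=7\xi_{2,6}+10$, provided that $\xi_{2,5}\equiv\xi_{2,6}\equiv1\pmod4$.

It remains to check that $4\mid S(1)$ for $r=5,6$. Patterns with $u\geq1$ have $E_u(1)=0$, and those with $e\geq2$ contribute multiples of $4$ by \eqref{eq:size}. If $u=0$ and $e=1$, then both $W_\sigma(1)$ and $T_{r-1}(1)\equiv\theta_{r-1}(1)=0$ are even. Hence $S(1)\equiv T_r(1)\pmod4$. From \eqref{eq:R} we find $R_5(1)=-6-10=-16$ and $R_6(1)=7+20+1=28$. Proposition \ref{prop:R}(1) then gives $T_5(1)=-8/105$ and $T_6(1)=4/135$, as required.
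\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
By Proposition \ref{prop:S} and Theorems \ref{thmA} and \ref{thmB}, we have $b_m=0$ if and only if either $j<0$, or $2^n<r<D$ and $j=\xi_{n,r}>0$. This gives parts (1) and (2).

Consequently, for each $n$, at most $\min(2^{n+1},Y/2^n)$ indices $m\leq Y$ satisfy $v_2(m)=n$ and $b_m=0$. The sum of these bounds over $n$ is $O(\sqrt{Y})$. For the lower bound, choose $n$ with $2^{2n+1}\leq Y<2^{2n+3}$. The $2^n-2$ odd numbers $m_0\leq2^{n+1}-5$ give indices $m\leq Y$ with $b_m=0$.
\end{proof}

\begin{thebibliography}{BDFMMS22}

\bibitem[BDFMMS22]{BDFMMS22}
F. Beretta, J. Dimino, W. Fang, T. C. Martinez, S. J. Miller, and D. Stoll, \emph{On Benford's law and the coefficients of the Riemann mapping function for the exterior of the Mandelbrot set}, Fractal Fract. \textbf{6} (2022); arXiv:2206.04112.

\bibitem[BFH93]{BFH93}
B. Bielefeld, Y. Fisher, and F. von Haeseler, \emph{Computing the Laurent series of the map $\Psi:\mathbb{C}\setminus\overline{D}\to\mathbb{C}\setminus M$}, Adv. in Appl. Math. \textbf{14} (1993), 25--38.

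\bibitem[BN17]{BN17}
P. F. Bray and H. D. Nguyen, \emph{The area of the Mandelbrot set and Zagier's conjecture}, arXiv:1709.00607.

\bibitem[Cla95]{Cla95}
F. Clarke, \emph{Hensel's lemma and the divisibility by primes of Stirling-like numbers}, J. Number Theory \textbf{52} (1995), 69--84.

\bibitem[DH82]{DH82}
A. Douady and J. H. Hubbard, \emph{It\'eration des polyn\^omes quadratiques complexes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 123--126.

\bibitem[ES92]{ES92}
J. H. Ewing and G. Schober, \emph{The area of the Mandelbrot set}, Numer. Math. \textbf{61} (1992), 59--72.

\bibitem[FN23]{FN23}
H. Fu and H. Nie, \emph{B\"ottcher coordinates at wild superattracting fixed points}, arXiv preprint, April 2023.

\bibitem[Jun85]{Jun85}
I. Jungreis, \emph{The uniformization of the complement of the Mandelbrot set}, Duke Math. J. \textbf{52} (1985), 935--938.

\bibitem[Lev14]{Lev14}
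G. Levin, \emph{On the Laurent coefficients of the Riemann map for the complement of the Mandelbrot set}, arXiv:1401.5422.

\bibitem[Ren26]{Ren26}
R. Ren, \emph{Coefficient-level B\"ottcher theory for wild superattracting germs of degree $p^e$}, arXiv:2604.02014.

\bibitem[Shi15]{Shi15}
H. Shimauchi, \emph{A remark on Zagier's observation of the Mandelbrot set}, Osaka J. Math. \textbf{52} (2015), 737--747.

\end{thebibliography}
\end{document}
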